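# Exact Power Law for the Waiting Times of a Driven Elastic String

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of waiting times for a closed elastic string of length $L$, pulled by a weak force $F$ through a two-dimensional white-noise potential. In the limit $F\to0$ at fixed $FL$, we prove that ${\rm Prob}(\tau>t)=t^{-\alpha+o(1)}$ with $\alpha=FLT^2/C\Delta$. Here $C$ is the line tension, $\Delta$ the disorder strength and $T$ the temperature. The power law ends at $\ln t=F^2L^3/12CT$, and we obtain the tail beyond this point as well. For $\alpha<1$ the string first advances as $t^{\alpha}$ and finally reaches a velocity given by $\ln v\simeq-(1-\alpha^2)C\Delta^2L/24T^5$.

---

Flux lines in superconductors, domain walls in thin magnets and dislocations in crystals are all elastic lines in a quenched random potential. They respond to a weak force $F$ by slow, thermally activated creep [1,2]. For a string in two dimensions with point disorder, scaling theory [3] gives an optimal nucleus of length $L_{opt}\sim F^{-3/4}$, a barrier $U(F)\sim F^{-\mu}$ with $\mu=1/4$, and a velocity $v\sim\exp[-U(F)/T]$. Functional renormalization [4] and numerical studies of the activated events [2,5] have since refined this picture.

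The velocity, however, depends on the whole distribution of waiting times. Vinokur, Marchetti and Chen [6] argued from extreme-value statistics that its density is $\Psi(\tau)\sim\tau^{-1-\alpha}$. Their exponent is independent of $F$ and contains an undetermined cluster exponent, and they recovered the creep law by cutting $\Psi$ off at the barrier $U(F)$. Monthus and Garel [7] objected to this cutoff. From strong-disorder renormalization and simulations of a trap model with bounded slopes, they proposed $\alpha\propto F^{\mu}$ and a sublinear motion $t^\alpha$ with zero velocity, a possibility they trace to Ref. [3]. Exact results are known for a single particle [8,9], and the string has been approximated by one or two coordinates [9,10]. To our knowledge, the power law, its exponent and its cutoff have not been derived from the Hamiltonian of the string.

This Letter derives all three, with proof, for strings of length $L\sim1/F\gg L_{opt}$. We first define the model, state the results and identify the traps responsible for them. We then bound the waiting time from above in an arbitrary environment, and from below in a trap. Finally we deduce the motion of the string and discuss its consequences.

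The Hamiltonian is

$$
H=\int_0^L dx\left[\frac C2(\partial_xu)^2+V(x,u)-Fu\right],\tag{1}
$$

with $u(L)=u(0)$ and a centered Gaussian potential of correlator $\Delta\,\delta(x-x')\delta(u-u')$. We measure $x$ in units of $T^5/C\Delta^2$, $u$ in units of $T^3/C\Delta$, and energy in units of $T$. Then $C=\Delta=T=1$ and $\alpha=FL$. We let the integer $L$ tend to infinity at fixed $\alpha>0$.

Write $H_0$ for (1) without $V$. We call a parabola with $u''=-F$ an *arc*; it minimizes $H_0$ between its endpoints. A piece of string of length $\ell$, whose endpoints are joined by the arc $\gamma$, has the partition function

$$
Z=\frac{e^{-H_0[\gamma]}}{\sqrt{2\pi\ell}}\;\omega,\qquad 
\omega=e^{\ell/24}\,{\rm E}_B:\!\exp\!:\Big[-\!\int V(x,\gamma+B)\,dx\Big].\tag{2}
$$

Here $B$ is a Brownian bridge and the exponential is Wick ordered, as usual for the continuum directed polymer [11]. The factor $e^{\ell/24}$ only fixes the zero of energy.

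The dynamical variables are the monomers $u_i=u(i)$, with Gibbs weight

$$
G(u)=\prod_{i=0}^{L-1}Z(i,u_i;\,i+1,u_{i+1}).
$$

We write $G(A)$ for its integral over a set $A$. Each monomer is updated at rate one by a local heat bath. The transverse axis is cut into unit intervals with a uniformly random offset $\theta$, and $u_i$ is redrawn from its conditional Gibbs law within the interval that contains it. This dynamics obeys detailed balance, and its steps are shorter than 1.

The string starts flat at $u=0$. Its *waiting time* $\tau$ is the time at which its center of mass first reaches $W=L^2$; any $W$ with $L\ll W\le L^2$ would serve equally well. Prob and $\langle\cdot\rangle$ refer to disorder and thermal noise together, and $[a]_+=\max(a,0)$.

Our main result is that, *for every $\epsilon>0$,*

$$
-\lim_{L\to\infty}\frac1L\ln{\rm Prob}(\tau>e^{\epsilon L})=J(\epsilon)=
\begin{cases}\alpha\epsilon,&\epsilon\le\alpha^2/12,\\[2pt]
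\frac{4\sqrt2}{3}\left(\epsilon+\frac{\alpha^2}{24}\right)^{3/2},&\epsilon\ge\alpha^2/12.\end{cases}\tag{3}
$$

The first line is the power law $t^{-\alpha}$, and the second is its cutoff, which begins at $\tau_c=\exp(F^2L^3/12)$. *For every $q>0$ the moments obey*

$$
\lim_{L\to\infty}\frac1L\ln\langle\tau^q\rangle=\Lambda(q)=\frac q{24}\,[q^2-\alpha^2]_+.\tag{4}
$$

Let $t(Y)$ be the time at which the center of mass first reaches $Y$. *For every $y>0$, in probability,*

$$
\frac1L\ln t(e^{yL})\to\min_{0<q\le1}\frac{y+\Lambda(q)}q.\tag{5}
$$

*As $Y\to\infty$ at fixed $L$, the lower and upper limits of $Y/t(Y)$ lie almost surely between two nonrandom numbers of the form*

$$
v=\exp\Big(-\frac L{24}\,[1-\alpha^2]_++o(L)\Big).\tag{6}
$$

These formulas have a simple origin. A rare fluctuation of the point disorder can imitate a line defect [12], which we call a ridge. A ridge with binding free energy $\rho$ per unit length has probability $e^{-LI(\rho)}$, where

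$$
I(\rho)=\tfrac{4\sqrt2}3\,\rho^{3/2}.
$$

The string escapes by nucleating a bubble, as it would from a columnar defect [13]. A bubble of length $r$ costs $\rho r-F^2r^3/24$. The maximum over $r\le L$ is $Lb(\rho)$, where

$$
b(\rho)=\frac1\alpha\int_{-\alpha/2}^{\alpha/2}\Big[\rho-\frac{m^2}2\Big]_+dm=
\begin{cases}I(\rho)/\alpha,&\rho\le\alpha^2/8,\\ \rho-\alpha^2/24,&\rho\ge\alpha^2/8.\end{cases}\tag{7}
$$

As long as the critical bubble fits on the string, the barrier is proportional to the cost of the ridge. This gives an exponential distribution of barriers, and hence the power law.

Direct calculation gives $b\le I/\alpha$, $0\le b'\le1$, $J(b(\rho))=I(\rho)$ and $\Lambda(q)=\max_\rho[qb(\rho)-I(\rho)]$. The functions $J$ and $\Lambda$ are Legendre transforms of each other.

So far this is only a heuristic. We must show that no other fluctuation traps the string more cheaply, and that the string can neither bypass a ridge nor leave it by an easier route.

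The proof uses four properties of the equilibrium polymer. A shear $u\to u+\gamma(x)$ preserves the law of $V$, and the shear by $-Fx^2/2$ removes the force from $Z$ up to factors that each depend on one endpoint. Hence the law of $\omega$ depends only on $\ell$, and results for the undriven polymer apply. Also $\langle\omega\rangle=e^{\ell/24}$, and factors $\omega$ on nonoverlapping intervals of $x$ are independent. Below, $c$ and $c_p$ denote constants.

(a) The kernel $Z$ is continuous, positive and totally positive in its endpoint heights, and it obeys the composition law. For $\ell=1$, the maxima of $\omega$ and $1/\omega$ over a unit square of endpoint heights have finite moments of all orders, the same for every square [14].

(b) For all $\rho,p>0$, as $\ell\to\infty$, we have $\ell^{-1}\ln{\rm Prob}(\ln\omega\ge\rho\ell)\to-I(\rho)$ and $\ell^{-1}\ln\langle\omega^p\rangle\to p^3/24$ [15].

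(c) For $\ell\ge1$ and $r\ge0$, ${\rm Prob}(\ln\omega\le-r\ell^{1/3})\le ce^{-r^{5/2}/c}$ [16]. Consequently $\langle\omega^{-p}\rangle\le\exp(c_p\ell^{5/9})$.

(d) Let $\omega^R$ be defined by (2) with the bridge restricted to $|B|\le R$. Then $0\le\omega^R\le\omega$, and $\omega^R$ depends only on the potential within distance $R$ of the arc. Averaging (2) gives $\langle\omega-\omega^R\rangle\le2e^{\ell/24-2R^2/\ell}$.

We also need three elementary facts. The first is *no passing*: two strings with $u\le u'$ can be evolved together so that they stay ordered. Give them the same update times and offsets. If $u_i$ and $u_i'$ lie in different intervals, their order cannot change. If they lie in the same interval, total positivity makes their conditional laws stochastically ordered.

Second, draw the initial state from $G$ restricted to $A$. After any number of updates its density is at most $G/G(A)$. For given disorder, therefore,

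$$
{\rm Prob}(\text{the string visits }\mathcal B\text{ by time }t)\le(1+Lt)\,G(\mathcal B)/G(A).\tag{8}
$$

Third, put $\Sigma=\sum_i(u_{i+1}-u_i)^2$. Then $\max u-\min u\le\sqrt{L\Sigma}$, so that $F\sum_iu_i\le\alpha\min u+\Sigma/8+2\alpha^2L$. Since $\langle G(u)\rangle\le\exp(cL-\Sigma/2+F\sum_iu_i)$, integration over $\min u$ and the increments gives

$$
\big\langle G\{\min u\le a,\ \Sigma\ge r\}\big\rangle\le e^{cL+\alpha a-r/4}.\tag{9}
$$

We next coarse-grain the string. Fix $\epsilon>0$ and take $s\ge\epsilon L$. All estimates will be uniform in $s$ as $L\to\infty$. Set

$$
M=4\lceil s^3\rceil,\qquad\delta=1/M,\qquad R=s^{3/4},\qquad\mathcal Y=\delta\mathbb Z\cap[-M,M].
$$

Cut the ring at integers $x_j$ into $K$ blocks, with lengths $\ell_j$ between $L^{1/5}$ and $2L^{1/5}$. The heights $u_{x_j}$ form the *skeleton*. For $k\in\mathcal Y^K$, the *cell* $Q_k$ consists of all $u\in[-M,M]^L$ with $|u_{x_j}-k_j|\le\delta$ for every $j$. There are $e^{O(K\ln M)}=e^{o(s)}$ cells. Two cells are neighbors if their labels differ by at most $\delta$ in each coordinate.

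Let $\gamma_k$ be the curve made of arcs through the points $(x_j,k_j)$, and let $\omega_j(y,y')$ be the factor $\omega$ of block $j$. Define

$$
S(k)=-H_0[\gamma_k]+\sum_j\ln\omega_j(k_j,k_{j+1}).\tag{10}
$$

Call an event *overwhelming* if, for each $q$, it fails with probability at most $e^{-qs}$ when $L$ is large. Call a variable *negligible* if, for each $\eta>0$, it is overwhelmingly smaller than $\eta s$. The symbol $\mathcal N$ denotes negligible variables that do not depend on the cell. By Markov's inequality, it suffices that $\langle e^{p\mathcal N}\rangle\le e^{o(s)}$ for each $p>0$.

Let $X_i$ be the maximum of $|\ln\omega|$ for the bond $(i,i+1)$, over endpoints in $[-M,M]$. The $X_i$ are independent, and (a) gives $\langle e^{pX_i}\rangle\le c_pM^2$. Their sum over the $2K$ bonds that touch the skeleton is therefore negligible, and so is their largest sum over a block. By (b) and (c), the variables

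$$
\max_j\max_{y,y'\in\mathcal Y}[\ln\omega_j]_+\qquad\text{and}\qquad\sum_j\max_{y,y'\in\mathcal Y}[-\ln\omega_j]_+\tag{11}
$$

are negligible too, because $\sum_j\ell_j^{5/9}=o(L)$. In particular, overwhelmingly all these $\omega_j$ exceed $e^{-s}$. Since $R^2/\ell_j\ge s^{1.3}/c$, property (d) and Markov's inequality then show that, overwhelmingly,

$$
\omega_j^R(y,y')\ge\tfrac12\,\omega_j(y,y')\quad\text{for all }j\text{ and all }y,y'\in\mathcal Y.\tag{12}
$$

Within $Q_k$, replace each $u_{x_j}$ by $k_j$ in the formula for $G$. This changes the logarithm of an adjacent bond weight by at most $2X_i+c$, and thus changes $\ln G$ by at most $\mathcal N$. The resulting *frozen* weight is a product over blocks and skeleton coordinates.

Integrating it over the interior of a block gives at most the partition function of that block. If all $|k_j|\le M/2$, it gives at least half as much, by (12). For such $k$ and any neighbor $k'$,

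$$
\ln G(Q_k)\le S(k)+\mathcal N,\qquad\ln G(Q_k\cap Q_{k'})\ge S(k)-\mathcal N.\tag{13}
$$

The second bound still holds if the monomers are required to lie within $R$ of $\gamma_k$.

We now bound the waiting time from above. The Dirichlet form of the dynamics with a weight $g$ is

$$
\mathcal E_g(f)=\sum_i\int_0^1d\theta\,\inf_\phi\int(f-\phi)^2g\,du,
$$

where $\phi$ depends on $u_i$ only through $\lfloor u_i-\theta\rfloor$. It increases with $g$. Let $\mathcal P(g)$ be the best constant in $\inf_{a\in\mathbb R}\int(f-a)^2g\le\mathcal P(g)\,\mathcal E_g(f)$.

Changing $\ln g$ by at most $X$ changes $\ln\mathcal P$ by at most $2X$. For a product weight, $\mathcal P$ is the largest of the constants of the factors. For a constant weight on an interval of length at most $2\delta$, we have $\mathcal P\le2$.

We join cells by a version of the standard path and decomposition methods [17]. Consider $N$ sets $Q$, each with $\mathcal P(g1_Q)\le\mathcal P_0$, and let $f_Q$ be the mean of $f$ on $Q$. For any two of them,

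$$
g(Q\cap Q')(f_Q-f_{Q'})^2\le2\int_Q(f-f_Q)^2g+2\int_{Q'}(f-f_{Q'})^2g\le4\mathcal P_0\,\mathcal E_g(f).
$$

Suppose a chain of these sets leads from $Q$ to $Q^*$, with every consecutive overlap of weight at least $e^{-\beta}g(Q)$. We may take it to have at most $N$ links, so

$$
\int_Q(f-f_{Q^*})^2g\le\mathcal P_0\,(1+4N^2e^{\beta})\,\mathcal E_g(f).\tag{14}
$$

Apply this first to the interior of one frozen block without disorder, which is a Gaussian weight on $[-M,M]^{\ell_j-1}$. Cover that cube by overlapping cubes of side $2\delta$ centered on the grid. On each of them the energy varies by at most $c\ell_j$.

By convexity, the energy does not increase along the straight segment from any point to the minimizer. Chains that follow such segments have $\beta\le c\ell_j$. Summing (14) over the small cubes gives $\ln\mathcal P\le c\ell_j\ln M=o(s)$. Restoring the disorder, taking the product and unfreezing, we obtain

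$$
\ln\mathcal P(G1_{Q_k})\le\mathcal N.\tag{15}
$$

The central step is to construct an escape route from an *arbitrary* cell $k$ with all $|k_j|\le M/4$. Put

$$
\rho_j=\ell_j^{-1}\,[\ln\omega_j(k_j,k_{j+1})]_+,
$$

and let $\rho(x)=\rho_j$ on block $j$. Extend $\rho$ and $\gamma_k$ periodically, and set $D(x)=\gamma_k(x)+Fx^2/2$. In terms of $D$, arcs become straight lines. Let $d(z)$ be the distance from $z$ to $\alpha\mathbb Z$. Since $D'(x+L)=D'(x)+\alpha$, the integrand of

$$
\beta(m)=\int_0^L\Big[\rho(x)-\tfrac12\,d\big(D'(x)-m\big)^2\Big]_+dx
$$

is periodic in $x$.

When $m$ is uniform on $[0,\alpha]$, the quantity $d(D'(x)-m)$ is uniform on $[0,\alpha/2]$, *whatever the shape of the string*. By (7), the average of $\beta(m)$ is $\sum_j\ell_jb(\rho_j)$. We can therefore fix an $m$ with

$$
\beta(m)\le\sum_j\ell_j\,b(\rho_j).\tag{16}
$$

Consider the chords of $D$ with this slope. They are the zeros of

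$$
\Phi(a,r)=D(a+r)-D(a)-mr,\qquad r_0\le r\le L,
$$

where $r_0>0$ is small. This continuous function is negative for large negative $a$ and positive for large positive $a$, uniformly in $r$. Its zero set thus contains a compact connected set that meets both $r=r_0$ and $r=L$. Otherwise a path avoiding the zeros would join the two signs; this is the usual continuation principle [18].

For each $(a,r)$ in that set, let $\gamma$ be $\gamma_k$ with its part over $[a,a+r]$, taken modulo $L$, replaced by a single arc. Because the arc minimizes $H_0$,

$$
H_0[\gamma]-H_0[\gamma_k]=-\frac12\int_a^{a+r}(D'-m)^2dx.
$$

The interval covers each point of the ring at most once, and $|D'-m|\ge d(D'-m)$. Hence

$$
H_0[\gamma]-H_0[\gamma_k]+\int_a^{a+r}\rho\,dx\le\beta(m).\tag{17}
$$

At $r=L$ the whole string is one arc. We then lift it rigidly until its lowest point is at height $M/4+2$. This lowers $H_0$, so (17) continues to hold.

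The skeletons of all these curves form a connected set in $[-M/2+1,M/2-1]^K$. The grid points $k'$ within $\delta/2$ of this set, in every coordinate, therefore contain a chain of neighbors. For small $r_0$ the chain starts at $k$. It ends at a cell $Q^*$ whose skeleton lies above $M/4$.

Let us compare $S(k')$ with $S(k)$. Interpolating a skeleton by arcs minimizes $H_0$, and rounding to the grid costs at most $cK$. Thus $H_0[\gamma_{k'}]\le H_0[\gamma]+cK$.

A block with neither endpoint moved keeps its factor $\omega_j$. Any other block loses at most $\ell_j\rho_j+\max[-\ln\omega_j]_+$, and all but two of those blocks lie inside $[a,a+r]$. Equations (11), (16) and (17) now give

$$
S(k)-S(k')\le\sum_j\ell_j\,b(\rho_j)+\mathcal N\tag{18}
$$

along the entire chain.

Let $\mathcal D=(-M/4,M/4)^L$, and let $\Gamma$ be the supremum of $\int f^2G/\mathcal E_G(f)$ over functions supported in $\mathcal D$. Such functions vanish on $Q^*$. We insert (13), (15) and (18) into (14) and sum over $k$, which gives

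$$
\ln\Gamma\le\max_k\sum_j\ell_j\,b(\rho_j)+\mathcal N.
$$

For fixed $k$ the terms of this sum are independent. By (b) and Varadhan's lemma, $\langle e^{q\ell_jb(\rho_j)}\rangle=e^{\ell_j\Lambda(q)+o(\ell_j)}$; the tail condition of the lemma holds because $b(\rho)\le\rho$. Markov's inequality and a union bound over the $e^{o(s)}$ cells yield, for small $\eta>0$,

$$
{\rm Prob}\big(\ln\Gamma>(1-\eta)s\big)\le\exp\big[L\Lambda(q)-q(1-2\eta)s+o(s)\big].\tag{19}
$$

To convert this into a waiting time, let $\tau_1$ and $\tau_2$ be the first times at which $\max u\ge W$ and $\min u\ge W$, respectively. Clearly $\tau_1\le\tau\le\tau_2$. By no passing, $\tau_2$ can only increase if we start from $G$ restricted to $A=[-1,0]^L$.

If $\tau_2>e^s$, then up to time $e^s$ the string either stays in $\mathcal D$ or visits

$$
\mathcal B=\{\min u<W,\ \max|u|\ge M/4\}.
$$

We have $\ln G(A)\ge-cL-\sum_iX_i$, which overwhelmingly exceeds $-s^2$. On $\mathcal B$, either $\min u\le-M/4$ or $\Sigma\ge(M/4-W)^2/L$. So (9) and Markov's inequality show that, overwhelmingly, $G(\mathcal B)\le e^{-\alpha s^3/4}$ and $G(\mathcal D)\le e^{s^4}$.

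By (8), a visit to $\mathcal B$ then has probability at most $e^{-s^3/c}$. By the spectral theorem, staying in $\mathcal D$ has probability at most $\sqrt{G(\mathcal D)/G(A)}\,\exp(-e^s/\Gamma)$. This is doubly exponentially small in $s$ when $\ln\Gamma\le(1-\eta)s$. Renaming $\eta$ in (19), we conclude that for all $q,\eta,\epsilon>0$ and large $L$,

$$
{\rm Prob}(\tau_2>e^s)\le\exp\big[L\Lambda(q)-(q-\eta)s\big]\qquad\text{for all }s\ge\epsilon L.\tag{20}
$$

Optimizing over $q$ gives the upper bound on the probability in (3).

We turn to the lower bound, for which we take $s=L$. Fix $\rho>0$ and $0<\eta<b(\rho)/3$. We say that there is a ridge at height zero if every block satisfies, for $y,y'\in\mathcal Y$,

$$
\begin{aligned}
\ln\omega_j^R(0,0)&\ge\rho\ell_j,\\
\ln\omega_j^R(y,y')&\le\eta\ell_j&&\text{whenever }y,y'\ge3R,\\
\ln\omega_j^R(y,y')&\le(\rho+\eta)\ell_j&&\text{for all }y,y'.
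\end{aligned}\tag{21}
$$

By (b) and (d), the first condition has probability $e^{-\ell_jI(\rho)+o(\ell_j)}$. The second involves a disjoint region of the potential, so it is independent of the first. Its probability tends to one, because $\mathcal Y$ has only $L^{O(1)}$ points. The third fails with probability at most $e^{-\ell_jI(\rho+\eta)+o(\ell_j)}$, which is much smaller than the probability of the first. The blocks are independent, and so

$$
{\rm Prob}(\text{ridge})=e^{-LI(\rho)+o(L)}.\tag{22}
$$

Suppose that a ridge is present and that (12) holds. Let $A=Q_0\cap[-2R,2R]^L$. Since $H_0[\gamma_0]\le0$, Eq. (13) gives

$$
\ln G(A)\ge\rho L-\mathcal N.\tag{23}
$$

With $h=\rho/F$, define the valley

$$
\Omega=\{\max u<h,\ \min u<6R\},
$$

which contains $A$. To leave $\Omega$ the string must visit the set $\mathcal B'$ of states outside $\Omega$ with $\max u\le h+1$ and $\min u\le6R+1$. By (9), the states in $\mathcal B'$ with $\Sigma\ge L^{6/5}$ overwhelmingly have total weight less than 1.

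Any other state in $\mathcal B'$ lies well inside the grid and varies by at most $\sqrt2L^{7/10}\ll R$ within each block. Let $k$ be its nearest grid skeleton and put $\gamma=\gamma_k$. Then $\gamma$ varies by less than $R$ in each block and stays within $R$ of the monomers there. Its maximum $\bar\gamma$ and its minimum satisfy

$$
\bar\gamma\le h+2R,\qquad\min\gamma\le8R,\qquad\text{and either }\ \bar\gamma\ge h-R\ \text{ or }\ \min\gamma\ge5R.\tag{24}
$$

A block with an endpoint below $3R$ has $\gamma\le4R$ throughout. Hence (12) and (21) give

$$
S(k)\le(\rho+\eta)L+K\ln2-\tilde H,\qquad
\tilde H=\int_0^L\Big[\tfrac12\gamma'^2-F\gamma+\rho\,1_{\gamma>4R}\Big]dx.\tag{25}
$$

Put $\sigma=F[\bar\gamma-8R]_+$, which is at most $\rho$. If $\sigma>0$, the curve rises from $8R$ to $\bar\gamma$ and falls back again. The usual kink inequality, $\frac12\gamma'^2+F(\bar\gamma-\gamma)\ge|\gamma'|\sqrt{2F(\bar\gamma-\gamma)}$, gives

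$$
\int_{\gamma>4R}\Big[\tfrac12\gamma'^2+F(\bar\gamma-\gamma)\Big]dx\ge2\int_{8R}^{\bar\gamma}\sqrt{2F(\bar\gamma-y)}\,dy=\frac{LI(\sigma)}\alpha .
$$

For $\sigma=0$ the bound by $LI(\sigma)/\alpha$ is trivial. If $\lambda$ is the length of the set $\{\gamma>4R\}$, it follows that

$$
\tilde H\ge LI(\sigma)/\alpha+(\rho-\sigma)\lambda-12\alpha R.
$$

By (24), either $\rho-\sigma\le9FR$ or $\lambda=L$. In both cases, using $b\le I/\alpha$ and $b'\le1$,

$$
\tilde H\ge L\big[I(\sigma)/\alpha+\rho-\sigma\big]-21\alpha R\ge Lb(\rho)-21\alpha R.\tag{26}
$$

Thus every exit from the valley costs at least the bubble barrier, up to $o(L)$.

We sum (13) over the cells, and use (23), (25) and (26). On the intersection of the ridge event with an overwhelming event, $G(\mathcal B')/G(A)\le e^{-Lb(\rho)+2\eta L}$. By (8), a string started from $G$ restricted to $A$ then stays in $\Omega$ up to time $e^{L[b(\rho)-3\eta]}$, with probability at least $1/2$.

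A flat string started at height $-2R$ cannot pass it. Since $W>h+2R$, that string has

$$
\tau_1>e^{L[b(\rho)-3\eta]}\quad\text{with thermal probability at least }\tfrac12.\tag{27}
$$

Translate the environment by $2R$, choose $\rho$ with $b(\rho)=\epsilon+3\eta$, and use (22). Letting $\eta\to0$ gives the lower bound in (3). This proves (3) for each of $\tau_1$, $\tau$ and $\tau_2$.

The moments follow at once. For the lower bound in (4), use $\langle\tau_1^q\rangle\ge e^{q\epsilon L}\,{\rm Prob}(\tau_1>e^{\epsilon L})$ and optimize over $\epsilon$. For the upper bound, integrate (20) with an exponent $q'>q$. This gives $\langle\tau_2^q\rangle\le e^{q\epsilon L}+ce^{L\Lambda(q')}$, and we let $\epsilon\to0$ and $q'\to q$.

We now derive the motion over long distances. Run a comparison string that starts flat at $0$. Whenever its minimum reaches the next multiple of $W$, reset it to the flat state at that height. By no passing it stays below the true string, so $t(nW)$ is at most a sum of $n$ copies of $\tau_2$.

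Similarly, run a string that is reset to the flat state at $(n+1)(W+1)$ as soon as its maximum reaches $n(W+1)+W$. It stays above the true string, so $t(n(W+1))$ is at least a sum of $n$ copies of $\tau_1$.

Given the disorder, the copies in each sum are independent and see successive translates of the environment. Translations of white noise are mixing, so both sequences are stationary and ergodic. The ergodic theorem gives, almost surely,

$$
\frac W{\langle\tau_2\rangle}\le\liminf_{Y\to\infty}\frac Y{t(Y)}\le\limsup_{Y\to\infty}\frac Y{t(Y)}\le\frac{W+1}{\langle\tau_1\rangle}.
$$

Together with (4) at $q=1$, this proves (6).

For $q\le1$, the first comparison also gives $\langle t(Y)^q\rangle\le\lceil Y/W\rceil\langle\tau_2^q\rangle$. Markov's inequality then yields the upper bound in (5).

For the lower bound, space the resets of the upper string by $10M$, with $s=L$. The ridge events (21) belonging to different resets involve disjoint regions and are independent. If $I(\rho)<y$, then with probability tending to one, $e^{L[y-I(\rho)]+o(L)}$ of them occur within the distance $e^{yL}$. The overwhelming events hold at all resets simultaneously, by a union bound.

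By (27), a finite fraction of these ridges each delay the string by at least $e^{L[b(\rho)-3\eta]}$. Hence $L^{-1}\ln t(e^{yL})$ is asymptotically at least $\sup_{I(\rho)<y}[y-I(\rho)+b(\rho)]$. This supremum and the minimum in (5) both equal $y$ when $\alpha\ge1$. When $\alpha<1$ they both equal

$$
\begin{cases}
y/\alpha,&y\le\alpha^3/12,\\
\frac18(12y)^{2/3}-\frac{\alpha^2}{24},&\alpha^3/12\le y\le1/12,\\
y+\frac{1-\alpha^2}{24},&y\ge1/12.
\end{cases}\tag{28}
$$

This completes the proof.

These results have several physical consequences. For $\alpha<1$, the first line of (28) is the sublinear motion $Y\sim t^{\alpha}$ advocated in Ref. [7]. For the harmonic string it is a transient, which lasts until $\tau_c$. The velocity is nonzero, but it is attained only after a distance $e^{L/12}$, when the string has begun to sample ridges with $\rho=1/8$. A measurement over a much shorter distance overestimates the steady velocity.

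A cutoff therefore exists, as Ref. [6] maintained, but it is not sharp. Truncating the power law at $\tau_c$ would give $\ln\langle\tau\rangle\simeq(1-\alpha)\alpha^2L/12$. The true value is larger by $(1-\alpha)^2(1+2\alpha)L/24$, because the dominant traps lie beyond $\tau_c$.

Written in terms of the force, Eq. (6) reads $\ln v\simeq-\alpha(1-\alpha^2)/24F$ for $\alpha<1$. A string much longer than $L_{opt}$ can thus be far slower than the creep law predicts. This slowdown of order $1/F$ disappears at the length $L=C\Delta/FT^2$, where $\alpha=1$.

A formal extrapolation to $L\sim L_{opt}$, outside the range of our proof, gives $\alpha\sim F^{1/4}$ and $\ln\tau_c\sim F^{-1/4}$. These are the exponent of Ref. [7] and the cutoff of Ref. [6], respectively.

In summary, we have derived the power-law distribution of waiting times from the Hamiltonian of a driven string. Its exponent is the total force in thermal units, $\alpha=FLT^2/C\Delta$, and its cutoff, its moments and the resulting motion are all explicit. The results give the leading exponential order for a closed string in white-noise disorder, with local heat-bath dynamics and $FL$ fixed. For $\alpha\ge1$ they show only that $v=e^{-o(L)}$, which is compatible with the creep law. They make no claim about the infinite string at fixed force.

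---

[1] G. Blatter, M. V. Feigel'man, V. B. Geshkenbein, A. I. Larkin, and V. M. Vinokur, Rev. Mod. Phys. **66**, 1125 (1994).

[2] E. E. Ferrero, L. Foini, T. Giamarchi, A. B. Kolton, and A. Rosso, Annu. Rev. Condens. Matter Phys. **12**, 111 (2021).

[3] L. B. Ioffe and V. M. Vinokur, J. Phys. C **20**, 6149 (1987).

[4] P. Chauve, T. Giamarchi, and P. Le Doussal, Phys. Rev. B **62**, 6241 (2000).

[5] G. Russo, E. E. Ferrero, A. B. Kolton, A. Rosso, and D. Vandembroucq, arXiv:2604.17600.

[6] V. M. Vinokur, M. C. Marchetti, and L.-W. Chen, Phys. Rev. Lett. **77**, 1845 (1996).

[7] C. Monthus and T. Garel, arXiv:0803.4125.

[8] H. Kesten, M. V. Kozlov, and F. Spitzer, Compositio Math. **30**, 145 (1975).

[9] P. Le Doussal and V. M. Vinokur, Physica C **254**, 63 (1995).

[10] E. Agoritsas, R. García-García, V. Lecomte, L. Truskinovsky, and D. Vandembroucq, arXiv:1605.04405.

[11] T. Alberts, K. Khanin, and J. Quastel, J. Stat. Phys. **154**, 305 (2014).

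[12] For the description of upper-tail deviations by planted paths, see S. Das, D. Dauvergne, and B. Virág, arXiv:2405.14924.

[13] D. R. Nelson and V. M. Vinokur, Phys. Rev. B **48**, 13060 (1993).

[14] T. Alberts, C. Janjigian, F. Rassoul-Agha, and T. Seppäläinen, arXiv:2208.11255. The bounds on the maxima follow from the Kolmogorov estimates there and the negative moments of G. R. Moreno Flores, Ann. Probab. **42**, 1635 (2014).

[15] S. Das and L.-C. Tsai, arXiv:1910.09271, Theorem 1.1, with $\ell=2t$. The integer moments go back to M. Kardar, Nucl. Phys. B **290**, 582 (1987).

[16] I. Corwin and P. Ghosal, arXiv:1802.03273, Theorem 1.1.

[17] R. Holley and D. Stroock, Commun. Math. Phys. **115**, 553 (1988); N. Madras and D. Randall, Ann. Appl. Probab. **12**, 581 (2002).

[18] F. E. Browder, Summa Brasil. Math. **4**, 183 (1960).
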